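\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Cd}{\mathcal{C}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{problem}{Problem K\textsubscript{inv}}
\numberwithin{equation}{section}

\title[The Calder\'on problem for the Kolmogorov equation]{The Calder\'on problem for the stationary Kolmogorov-Fokker-Planck equation}
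\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global uniqueness in the inverse boundary problem for the stationary Kolmogorov-Fokker-Planck equation with spherical velocities. On any bounded Lipschitz domain, the relation between inflow and outflow determines the attenuation coefficient in dimension $d\geq2$, and also the kernel of large-angle scattering in dimension $d\geq3$. The coefficients are of Gevrey class $s<\sqrt2$; they need not be small or analytic. This is the counterpart of the Choulli-Stefanov theorem for a medium with angular diffusion, in which no particle travels along a straight line. We show that the classical Carleman estimate with linear weight fails for the Kolmogorov operator, and we prove a substitute by combining complex rotations of the velocity with a maximum principle in the complex frequency. It yields exponentially growing solutions that probe the medium along lines.
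\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kolmogorov equation and its inverse problem}

Let $d\geq2$ and let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain. We consider
\begin{equation}\label{eq:main}
v\cdot\nabla_xf+c(x)f=\Delta_vf+\int_{\Sd}k(x,v\cdot\tilde v)f(x,\tilde v)\,d\tilde v
\quad\text{in }\D=\Omega\times\Sd,
\end{equation}
where $\Delta_v$ is the Laplace-Beltrami operator. The unknown $f$ is the steady density of particles of unit speed. The diffusion accounts for frequent small deflections \cite{Pom}, the kernel $k$ for occasional large ones, and $c$ is the attenuation. For $k=0$, this is the Kolmogorov-Fokker-Planck equation of radiative transfer, a standard model for light in biological tissue \cite{KK}. With $k\neq0$ it is often called the Boltzmann-Fokker-Planck equation. A dilation of $\Omega$ reduces any constant diffusion coefficient to $1$, so the diffusion is not assumed to be weak.

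Valentini \cite{Val} proved that, for $k=0$ and constant $c\geq0$, the inflow problem for \eqref{eq:main} is well-posed on $C^{1,1/3}$ domains, and that the outgoing flux is controlled by the incoming one. The map from inflow to outflow, called the albedo operator, is therefore bounded between the natural flux spaces. It is this map that is measured in optical tomography, and the basic question is whether it determines the medium.

Without the term $\Delta_v$, the answer is positive by a theorem of Choulli and Stefanov \cite{CS}. Its proof isolates the particles that have collided at most once, which produce singularities in the kernel of the albedo operator. Under angular diffusion there are no such particles: the equation is hypoelliptic, and no singularity of the inflow crosses the domain. In this respect the problem resembles Calder\'on's problem for elliptic equations, but the Carleman estimate on which the elliptic theory rests is false here.

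\subsection{Content and structure of the paper}

We obtain the following results.
\begin{itemize}
\item The boundary data of \eqref{eq:main} determine $c$ if $d\geq2$, and both $c$ and $k$ if $d\geq3$, among coefficients of Gevrey class $s<\sqrt2$ (Theorem \ref{th:main}).
\item The operator in \eqref{eq:main} satisfies a Carleman estimate, uniformly over all linear weights, with a subexponential loss in the frequency (Theorem \ref{th:carleman}).
\item A loss of this type cannot be avoided, even when $c=k=0$ (Proposition \ref{prop:failure}).
\end{itemize}

Section \ref{sec:results} contains the statements and a discussion of earlier work. Section \ref{sec:velocity} studies the velocity operator obtained by separating variables. The Carleman estimate is proved in Section \ref{sec:carleman} and uniqueness in Section \ref{sec:unique}. The counterexample is given in Appendix \ref{app:failure}.

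\subsubsection{Notation}
We set $\Gamma=\partial\Omega\times\Sd$ and $\Gamma_\pm=\{(x,v)\in\Gamma\mid\pm n_x\cdot v>0\}$, where $n_x$ is the outer normal. We write $x=(x_1,x')$ and $v=(v_1,v')$. The norm and inner product of $\Hi=L^2(\Sd;\C)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We let $\Pi_l$ be the orthogonal projection onto the space $\Hi_l$ of spherical harmonics of degree $l$, on which $-\Delta_v$ equals $\mu_l=l(l+d-2)\geq l^2$. For matrices, $|\cdot|$ is the operator norm.

We denote the integral operator in \eqref{eq:main} by $\Ko(x)$, and put
\[
Q=c-\Ko,\qquad \Lo^\pm=\pm v\cdot\nabla_x-\Delta_v+Q,\qquad \Lo_0=v\cdot\nabla_x-\Delta_v .
\]
By the Funk-Hecke formula, $Q(x)$ is a scalar on each $\Hi_l$. For $w$ compactly supported in $x$ and $\zeta\in\C^d$, let
\[
\hat w(\zeta)=\int_{\R^d}e^{-\zeta\cdot x}w(x)\,dx,\qquad P(\zeta)=\zeta\cdot v-\Delta_v,
\]
where the dot product is bilinear. Then $\widehat{\Lo_0w}=P\hat w$. We fix an open ball $\Ball\supseteq\overline\Omega$ with centre $0$ and radius $R_0$. The symbol $\lesssim$ denotes inequality up to a constant, whose dependence is specified in each section.

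\section{Results and background}\label{sec:results}

\subsection{The problem}

We use the notion of solution with trace from \cite{Val}.

\begin{definition}[Boundary data]
A \emph{weak solution} to \eqref{eq:main} is a function $f\in L^2(\Omega;H^1(\Sd))$ with a \emph{trace} $f_\Gamma\in L^2(\Gamma,|n_x\cdot v|)$ such that
\begin{equation}\label{eq:weak}
\int_\D\big[\nabla_vf\cdot\nabla_v\phi-f\,v\cdot\nabla_x\phi+(Qf)\phi\big]+\int_\Gamma(n_x\cdot v)f_\Gamma\phi=0
\end{equation}
for all $\phi\in C^1(\overline\D)$, and hence for all $\phi\in H^1(\D)$. The set of traces of all weak solutions is denoted by $\Cd_{c,k}$.
\end{definition}

\begin{problem}
Does $\Cd_{c,k}$ determine $c$ and $k$?
\end{problem}

\begin{remark}[The albedo operator]\label{rm:albedo}
Suppose that $\Omega$ is $C^{1,1/3}$ and that $Q$ is bounded and non-negative. The latter holds when $c\geq\int|k|\,d\tilde v$. By \cite[Theorem 2.9 and Lemma 4.1]{Val}, for $S\in L^2(\D)$ and $G\in L^2(\Gamma_-,|n_x\cdot v|)$ there is a unique weak solution to $\Lo_0f=S$ with $f_\Gamma=G$ on $\Gamma_-$. It depends continuously on $(S,G)$ and satisfies
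\[
\int_\D|\nabla_vf|^2+\frac12\int_\Gamma(n_x\cdot v)f_\Gamma^2=\int_\D Sf .
\]
Apply this with the source $S-tQf$, $t\in[0,1]$, and use $\int|tQf|^2\lesssim t\int fQf$. One obtains a bound for solutions of $(\Lo_0+tQ)f=S$ that is uniform in $t$. By the method of continuity, the inflow problem for \eqref{eq:main} is well-posed. Thus $\Cd_{c,k}$ is the graph of the \emph{albedo operator} $\Lambda_{c,k}\colon G\mapsto f_\Gamma|_{\Gamma_+}$. Our proofs do not depend on this remark.
\end{remark}

For a Banach space $E$ and $s>1$, let $G^s(\overline\Omega;E)$ be the class of $E$-valued functions that are smooth in a neighbourhood of $\overline\Omega$ and satisfy there $\|\partial^\alpha u\|_E\leq C^{1+|\alpha|}\alpha!^s$ for some $C$ and all $\alpha$. We write $G^s_c$ for compactly supported functions with such bounds. We use the following standard facts \cite[Chapter 1]{Rod}. These classes contain cutoff functions. They are stable under products, derivatives, primitives and exponentials. Finally, $u\in G^s_c$ satisfies
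\begin{equation}\label{eq:gevrey}
\|\hat u(i\xi)\|_E\leq Ce^{-|\xi|^{1/s}/C},\qquad\xi\in\R^d,
\end{equation}
where $C$ depends only on the support and on the bounds for the derivatives.

\begin{definition}
A pair of real functions $(c,k)$ is \emph{admissible} if $c\in G^s(\overline\Omega;\R)$ and $k\in G^s(\overline\Omega;C^2[-1,1])$ for some $1<s<\sqrt2$.
\end{definition}

Two different admissible media may agree outside an arbitrarily small interior ball. Uniqueness therefore cannot be deduced from the Taylor series of the coefficients at the boundary.

\subsection{Main results}

\begin{theorem}[Global uniqueness]\label{th:main}
Let $\Omega\subseteq\R^d$, $d\geq2$, be a bounded Lipschitz domain. Let $(c_1,k_1)$ and $(c_2,k_2)$ be admissible, and suppose that $\Cd_{c_1,k_1}=\Cd_{c_2,k_2}$. Then:
\begin{enumerate}[label=(\roman*)]
\item $c_1=c_2$ in $\Omega$;
\item if $d\geq3$, then $k_1=k_2$ in $\Omega\times[-1,1]$;
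\item if $d=2$, then $k_1(\cdot,\pm1)=k_2(\cdot,\pm1)$ in $\Omega$.
\end{enumerate}
\end{theorem}

In the setting of Remark \ref{rm:albedo}, the hypothesis is $\Lambda_{c_1,k_1}=\Lambda_{c_2,k_2}$. No convexity, sign or smallness condition is imposed. In the plane, (iii) determines $k$ when $k(x,t)=\sigma(x)k_0(t)$ with a known phase function satisfying $k_0(1)\neq0$.

The main analytic ingredient is the following estimate.

\begin{theorem}[Carleman estimate]\label{th:carleman}
Let $1/\sqrt2<\kappa<1/s<1$. Let $Q$ be a $G^s_c$ function on $\R^d$ whose values are bounded operators on $\Hi$ that are scalar on each $\Hi_l$. There is $C_*>0$ such that, for all $p,\xi\in\R^d$ and $w\in C_c^\infty(\Ball\times\Sd)$,
\begin{equation}\label{eq:carleman}
\|\hat w(p+i\xi)\|\leq C_*e^{C_*|\xi|^\kappa}\,\|e^{-p\cdot x}\Lo^\pm w\|_{H^{-1}(\R^d;\Hi)} .
\end{equation}
\end{theorem}

\begin{proposition}[Failure of the classical estimate]\label{prop:failure}
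There are $c_0>0$ and non-zero $w_\tau\in C_c^\infty(\Ball\times\Sd)$ such that, for large $\tau$,
\[
\|\hat w_\tau(\tau e_1+i\tau e_2)\|\geq e^{c_0\sqrt\tau}\,\|e^{-\tau x_1}\Lo_0w_\tau\|_{L^2}.
\]
Hence \eqref{eq:carleman} is false for $\kappa<1/2$, and no estimate of the form $\|e^{-\tau x_1}w\|_{L^2}\leq C\tau^n\|e^{-\tau x_1}\Lo_0w\|_{L^2}$ holds.
\end{proposition}

We do not know whether Theorem \ref{th:main} extends to all smooth coefficients, or to a diffusion coefficient that depends on $x$.

\subsection{Review of the literature}

The variational theory of the forward problem goes back to Albritton, Armstrong, Mourrat and Novack \cite{AAMN}. We refer to \cite{Val} for the inflow problem and its history, and to Niebel and Valentini \cite{NV} for the trace theory.

\subsubsection{Inverse transport}
For the stationary equation without diffusion, Choulli and Stefanov \cite{CS} recovered $c$ for $d\geq2$ and the scattering kernel for $d\geq3$, for much rougher coefficients than ours. Stability was studied by Bal and Jollivet \cite{BJ}; see also the review \cite{Bal}. For the Fokker-Planck regime, Chen, Li and Wang \cite{CLW} analysed the loss of stability in a linearised, time-dependent problem. Bal and Palacios \cite{BP} approximated stationary solutions by pencil beams in the limit of weak diffusion. We know of no earlier global uniqueness theorem for Problem K\textsubscript{inv}, even with $k=0$. In the cruder approximation by diffusion in space, stationary data do not separate absorption from scattering \cite{AL}.

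\subsubsection{The method}
We follow the scheme of Sylvester and Uhlmann \cite{SU}, in which exponentially growing solutions are inserted into an integral identity. As in \cite{KSU}, they are constructed by duality from a Carleman estimate. Our solutions are modelled on the plane-wave modes $e^{\tau x_1}\varphi(v)$ of the homogeneous medium (see \cite{KK}). These exist for an unbounded discrete set of $\tau$, and their mean velocity does not tend to zero. Their amplitudes consequently obey a transport equation along straight lines.

The difficulty in Theorem \ref{th:carleman} is that $P(p+i\xi)$ is far from normal. Away from the cone $\zeta\cdot\zeta=0$, a complex rotation of the velocity turns $P(\zeta)$ into $\lambda v_1-\Delta_v$ with $\lambda^2=\zeta\cdot\zeta$, and this operator has a good resolvent bound. Such rotations are used to compute modes of homogeneous media in Markel's method of rotated reference frames \cite{Mar}. They depend on the frequency, so they do not commute with variable coefficients; the Gevrey condition compensates for this. Near the cone the rotations degenerate, and we replace the resolvent bound by the maximum principle on analytic discs. We divide by $P(\zeta)$ by averaging over circles, an idea that goes back to Malgrange \cite{Mal}.

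\section{The velocity operator and core a priori estimates}\label{sec:velocity}

For $z\in\C$ let $P_z=zv_1-\Delta_v$, with domain $H^2(\Sd)$. Put $Zu=\nabla_vv_1\cdot\nabla_vu$. Since $|\nabla_vv_1|^2=1-v_1^2$ and $\nabla_v^2v_1=-v_1\,\mathrm{Id}$, integration by parts gives
\begin{gather}
2\re(v_1u,Zu)=d\|v_1u\|^2-\|u\|^2,\quad
2\re(\Delta_vu,Zu)=(3-d)\!\int v_1|\nabla_vu|^2,\label{eq:virial}\\
(P_zu,v_1u)=z\|v_1u\|^2+\int v_1|\nabla_vu|^2+(Zu,u).\label{eq:testv}
\end{gather}
In the proofs of this section we write $g=P_zu$, $D=\|\nabla_vu\|$ and $X=\|v_1u\|$.

\subsection{A resolvent estimate}

\begin{lemma}\label{lem:resolvent}
For $|z|$ large and $u\in H^2(\Sd)$, with constants depending only on $d$,
\[
\min\{|\im z|,|z|^{1/2}\}\,\|u\|\lesssim\|P_zu\|.
\]
\end{lemma}

\begin{proof}
Let $q=|\im z|>0$. Suppose that $\|u\|=1$ and $\|g\|\leq\theta\min\{q,|z|^{1/2}\}$ with $\theta\leq1$. We have to bound $\theta$ from below. Multiply $z(v_1u,u)+D^2=(g,u)$ by $\bar z$ and take imaginary parts. This gives $qD^2\leq|z|\|g\|$, so
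\[
D^2\leq\theta|z|,\qquad qD^2\leq\theta|z|^{3/2}.
\]
By \eqref{eq:testv}, $|z|X^2\leq D^2+D+\|g\|$. Therefore
\[
X^2\lesssim\theta+|z|^{-1/2},\qquad
\frac{qXD}{|z|}\leq\frac{q\,(|z|X^2+D^2)}{|z|^{3/2}}\lesssim\theta+|z|^{-1/2}.
\]
Now insert $v_1u=z^{-1}(g+\Delta_vu)$ in the first identity of \eqref{eq:virial}. We bound $\re(\Delta_vu,Zu)$ by the second identity, and $\im(\Delta_vu,Zu)$ by $(\|g\|+|z|X)D$. Since $|\im z^{-1}|=q/|z|^2$, we find
\[
1\lesssim X^2+\frac{\|g\|D+D^2}{|z|}+\frac{q}{|z|^2}(\|g\|+|z|X)D\lesssim\theta+|z|^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Plane-wave modes}

Fix a non-zero real harmonic polynomial $Y(v')$, homogeneous of degree $m$. For $d=2$, take $Y=1$ or $Y=v_2$. Constants in this subsection depend on $d$ and $Y$. Let $\Hi^Y$ be the closure in $\Hi$ of the products of $Y(v')$ with polynomials in $v_1$. The normalised Gegenbauer polynomials of index $m+(d-2)/2$ give a real orthonormal basis $\psi_l\in\Hi_l$, $l\geq m$, of $\Hi^Y$. Their three-term recurrence reads
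\begin{equation}\label{eq:jacobi}
v_1\psi_l=\gamma_l\psi_{l+1}+\gamma_{l-1}\psi_{l-1},
\end{equation}
where $\gamma_{m-1}=0$, and $0<\gamma_l\leq1$ and $\gamma_l=\frac12+O((1+l)^{-2})$ for $l\geq m$. For real $\tau$, the operator $P_\tau$ is self-adjoint on $\Hi^Y$ and has compact resolvent.

\begin{lemma}\label{lem:sector}
For $\tau>0$ large and $u=\sum u_l\psi_l\in H^2(\Sd)$ real,
\begin{align}
|u_l|&\lesssim|u_m|+\tau^{-3/4}\|P_\tau u\|\qquad\text{if }\mu_l\leq\tfrac34\tau,\label{eq:coeff}\\
\|u\|&\lesssim\tau^{1/4}|u_m|+\tau^{-1/2}\|P_\tau u\|.\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Let $t_l=\mu_l/\tau$, $g_l=(g,\psi_l)$ and $u_{m-1}=0$. Then
\begin{equation}\label{eq:rec}
\gamma_lu_{l+1}+\gamma_{l-1}u_{l-1}+t_lu_l=g_l/\tau .
\end{equation}
For $t_l\leq3/4$ this implies
\[
u_{l+1}=-2t_lu_l-u_{l-1}+O\big((1+l)^{-2}(|u_l|+|u_{l-1}|)+|g_l|/\tau\big).
\]
For $t\in[0,3/4]$ the quadratic form $a^2+2tab+b^2$ is uniformly positive, and it is invariant under $(a,b)\mapsto(-2ta-b,a)$. Hence, as long as $t_{l+1}\leq3/4$, the numbers $E_l=(u_l^2+2t_lu_lu_{l-1}+u_{l-1}^2)^{1/2}$ satisfy
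\[
E_{l+1}\leq\big(1+C(t_{l+1}-t_l)+C(1+l)^{-2}\big)E_l+C|g_l|/\tau .
\]
The product of the prefactors is bounded, and there are $O(\tau^{1/2})$ steps. The Cauchy-Schwarz inequality gives \eqref{eq:coeff}.

For \eqref{eq:gap} we may assume that $\|u\|=1$ and $\|g\|\leq\theta\tau^{1/2}$, with $\theta$ small and fixed. Then $D^2\leq2\tau$. Since $\tau v_1u=\Delta_vu+g$, identities \eqref{eq:virial} and \eqref{eq:testv} give
\[
\tau(dX^2-1)=(3-d)\int v_1|\nabla_vu|^2+O(\theta\tau)=(d-3)\tau X^2+O(\theta\tau+\tau^{1/2}),
\]
that is,
\begin{equation}\label{eq:third}
X^2=\tfrac13+O(\theta+\tau^{-1/2}).
\end{equation}
Thus $\sum\mu_l^2u_l^2=\|\Delta_vu\|^2\leq\tau^2/2$. It follows that the indices with $\mu_l\leq3\tau/4$ carry at least $1/9$ of $\sum u_l^2$. Summing the squares of \eqref{eq:coeff} over these indices proves \eqref{eq:gap}.
\end{proof}

Let $\delta_Y$ be the measure $Y(v')\,dv'$ on the equator $\{v_1=0\}=\mathbb S^{d-2}$, where $dv'$ is the counting measure if $d=2$.

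\begin{proposition}[Modes]\label{prop:modes}
There is a sequence $\tau\to\infty$ and real unit vectors $\varphi_\tau\in\Hi^Y$ with $P_\tau\varphi_\tau=0$ such that $\nu_\tau=-(v_1\varphi_\tau,\varphi_\tau)$ and $\varepsilon_\tau=(\varphi_\tau,\psi_m)$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\nu_\tau\to\nu\in[1/3,1]$, $\varepsilon_\tau\to0$ and $\varepsilon_\tau\gtrsim\tau^{-1/4}$.
\item There is $\chi_\tau\in H^2(\Sd;\R^d)$ with $P_\tau\chi_\tau=(v+\nu_\tau e_1)\varphi_\tau$ and $\|\chi_\tau\|\lesssim\tau^{-1/2}$.
\item $\varphi_\tau/\varepsilon_\tau$ converges in $H^{-1}(\Sd)$ to a non-zero multiple of $\delta_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $j$-th eigenvalue of $P_\tau$ on $\Hi^Y$ is $1$-Lipschitz in $\tau$ and equals $\mu_{m+j}$ at $\tau=0$. It is negative for large $\tau$, by the min-max principle with test functions supported in $\{v_1<0\}$. So it vanishes at some $\tau\geq\mu_{m+j}$. This gives the sequence. We choose the sign of $\varphi=\varphi_\tau$ so that $\varepsilon_\tau\geq0$.

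(i) We have $\tau\nu_\tau=D^2\leq\tau$, and $\tau X^2\leq D^2+D$ by \eqref{eq:testv}. Together with \eqref{eq:third} for $\theta=0$, this gives the claim on $\nu_\tau$ along a subsequence. The lower bound on $\varepsilon_\tau$ is \eqref{eq:gap}. For smooth $\psi$ we have $(\varphi,v_1\psi)=\tau^{-1}(\varphi,\Delta_v\psi)\to0$. The functions $v_1\psi$ are dense in $\Hi$, so $\varphi\rightharpoonup0$ and $\varepsilon_\tau\to0$.

(ii) By \eqref{eq:gap}, the kernel of $P_\tau$ in $\Hi^Y$ is spanned by $\varphi$, which is orthogonal to $(v_1+\nu_\tau)\varphi$. We may thus solve $P_\tau\chi^1=(v_1+\nu_\tau)\varphi$ in $\Hi^Y$, and add a multiple of $\varphi$ to arrange $(\chi^1,\psi_m)=0$. Then \eqref{eq:gap} bounds $\chi^1$. For $j\geq2$, the rotation field $R_j=v_1\partial_{v_j}-v_j\partial_{v_1}$ commutes with $\Delta_v$, and $R_jv_1=-v_j$. Hence $P_\tau R_j\varphi=\tau v_j\varphi$. We take $\chi^j=\tau^{-1}R_j\varphi$, whose norm is at most $D/\tau\leq\tau^{-1/2}$.

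(iii) By \eqref{eq:rec}, each coefficient of $\varphi/\varepsilon_\tau$ converges, and the limits solve $\gamma_lu_{l+1}+\gamma_{l-1}u_{l-1}=0$ with $u_m=1$. The coefficients with $\mu_l\leq3\tau/4$ are uniformly bounded by \eqref{eq:coeff}. The others contribute $O(\tau^{-1}\varepsilon_\tau^{-2})=o(1)$ to the squared $H^{-1}$ norm. By dominated convergence, $\varphi/\varepsilon_\tau$ converges in $H^{-1}$.

The measure $\delta_Y$ is a weak limit of elements of $\Hi^Y$, so its expansion involves only the $\psi_l$. Since $v_1\delta_Y=0$, its coefficients solve the same recurrence by \eqref{eq:jacobi}, and the first of them is not zero. This identifies the limit.
\end{proof}

\section{The Carleman estimate}\label{sec:carleman}

We use two large parameters: first $M$, and then $T$, chosen large in terms of $M$. Constants in this section may depend on $d$, $\kappa$, $R_0$ and $Q$, but \emph{not on $M$, $T$ or $p$}.

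\subsection{Complex rotations}

Let $\zeta=y+i\xi\in\C^d$. After multiplication by a phase, its real and imaginary parts are orthogonal. Hence we can write
\[
\zeta=a\omega+b\bar\omega,\qquad\omega\cdot\omega=0,\quad|\omega|=1,\qquad A\coloneqq|a|\geq B\coloneqq|b| .
\]
The numbers $(A\pm B)/\sqrt2$ are the singular values of the real $d\times2$ matrix $(y,\xi)$. In particular $A$ and $B$ are $\sqrt2$-Lipschitz functions of $\zeta$, and
\begin{equation}\label{eq:AB}
|\zeta|^2=A^2+B^2,\qquad\zeta\cdot\zeta=2ab,\qquad|\xi|\geq(A-B)/\sqrt2 .
\end{equation}
The Hermitian matrix $J=\omega\omega^*-\bar\omega\bar\omega^*$ satisfies
\begin{equation}\label{eq:J}
(A^2-B^2)J=\zeta\zeta^*-\bar\zeta\bar\zeta^*,\qquad e^{\alpha J}=I+(\sinh\alpha)J+(\cosh\alpha-1)J^2 .
\end{equation}
Since $iJ$ is real and antisymmetric, $e^{\alpha J}\in SO(d,\C)$. Moreover $e^{-\alpha J}\zeta=ae^{-\alpha}\omega+be^\alpha\bar\omega$.

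Identify $\Hi_l$ with the trace-free symmetric tensors in $(\C^d)^{\otimes l}$. The $L^2$ norm is then a constant multiple of the tensor norm. For $g\in SO(d,\C)$, let $\pi_l(g)$ be the restriction of $g^{\otimes l}$ to $\Hi_l$. Then
\begin{equation}\label{eq:pi}
\|\pi_l(g)\|\leq|g|^l,\qquad\pi_l(g)\Pi_l(\zeta\cdot v)\Pi_j=\Pi_l(g\zeta\cdot v)\pi_j(g)\Pi_j .
\end{equation}
The second formula is clear for real rotations and extends by analytic continuation. Both of its sides vanish unless $j=l\pm1$.

Set $K=10^4$ and
\[
\beta=\frac\kappa{2-\kappa}\in(\tfrac12,1),\qquad N=\max\{A,T\},\qquad r=N^\beta .
\]
This choice of $\beta$ and the condition $\kappa>1/\sqrt2$ give
\begin{equation}\label{eq:exponents}
N^{-\kappa}r^2=r^\kappa,\qquad\frac14\Big(1+\frac1\beta\Big)=\frac1{2\kappa}<\kappa .
\end{equation}
We call $\zeta$ \emph{good} if $B\geq r$. For $\zeta\neq0$ define
\[
B_l=\max\Big\{B,\,r,\,\frac{l^4}{K^2A}\Big\},\qquad\alpha_l=\frac12\log_+\frac A{B_l},\qquad g_l=e^{-\alpha_lJ},
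\]
and let
\[
W(\zeta)=\bigoplus_{l\geq0}\pi_l(g_l),\qquad W(0)=I .
\]
This is well defined: $J$ is determined by $\zeta$ if $A>B$, and every $\alpha_l$ vanishes if $A=B$. In particular $W(\zeta)=I$ for real $\zeta$. Also, $W(\zeta)$ is the identity on $\Hi_l$ when $l^2\geq KA$.

\begin{lemma}\label{lem:temperate}
For all $\zeta,\zeta'\in\C^d$,
\[
\log\|W(\zeta)W(\zeta')^{-1}\|\leq C_0(1+|\zeta-\zeta'|^\kappa).
\]
\end{lemma}

\begin{proof}
Let $\delta=|\zeta-\zeta'|$, and mark with a prime the quantities attached to $\zeta'$. Since $l\alpha_l\leq l\log_+(KA/l^2)\lesssim\sqrt A$, we have $\log\|W(\zeta)^{\pm1}\|\lesssim\sqrt A$. This settles the case $\delta\geq\max\{A,A'\}/4$. In the remaining case $A$ and $A'$ are comparable.

Fix $l\geq1$ such that $\alpha_l$ or $\alpha_l'$ is positive, and put $B_*=\min\{B_l,B_l'\}$. Then $l^2\lesssim A$ and $1\leq B_*\lesssim A$. Hence $|B_l-B_l'|\lesssim\delta$, and
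\[
|\alpha_l-\alpha_l'|\leq\log(1+C\delta/B_*).
\]
Let $\alpha=\min\{\alpha_l,\alpha_l'\}$. If $\alpha>0$, then $A>B$, and we have $e^{2\alpha}\leq A/B_*$ and $1-e^{-2\alpha}\leq(A-B)/A$. By \eqref{eq:J}, $|J-J'|\lesssim\delta/(A-B)$, and so
\[
|e^{-\alpha J}e^{\alpha J'}-I|\leq3e^\alpha\sinh\alpha\,|J-J'|\lesssim\delta/B_* .
\]
The same bound is trivial if $\alpha=0$. Combining the last two displays,
\[
\log|g_l(g_l')^{-1}|\lesssim\log(1+C\delta/B_*)\lesssim(\delta/B_*)^\kappa .
\]
Finally, $l^4\lesssim AB_*$ and $A\lesssim\min\{r,r'\}^{1/\beta}\leq B_*^{1/\beta}$. Thus $l\lesssim B_*^\kappa$ by \eqref{eq:exponents}, and \eqref{eq:pi} concludes the proof.
\end{proof}

If $\zeta$ is good, then $e^{2\alpha_0}=A/B$, so the two coefficients of $g_0\zeta$ have the same modulus. Therefore $g_0\zeta=\lambda e$ for a real unit vector $e$ and some $\lambda\in\C$ with
\[
|\lambda|=\sqrt{2AB}\geq r\geq T^\beta .
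\]

\begin{lemma}\label{lem:conjugated}
Let $\zeta$ be good, $t\in\C$ with $1/2\leq|t|\leq2$, and $u\in H^2(\Sd)$. Then
\[
\min\{|\im(t\lambda)|,|\lambda|^{1/2}\}\,\|W(\zeta)u\|\lesssim\|W(\zeta)P(t\zeta)u\|+\|W(\zeta)u\| .
\]
\end{lemma}

\begin{proof}
Let $U=W(\zeta)u$ and $G=W(\zeta)P(t\zeta)u$, with components $U_l,G_l\in\Hi_l$. By \eqref{eq:pi},
\begin{equation}\label{eq:tridiag}
G_l=\mu_lU_l+\sum_{j=l\pm1}t\,\Pi_l(g_l\zeta\cdot v)\pi_j(g_lg_j^{-1})U_j .
\end{equation}
Put $L=(K^2AB)^{1/4}$, so that $\alpha_l=\log_+(KA/\max\{l,L\}^2)$. Then $j|\alpha_l-\alpha_j|\leq4$ for $j=l\pm1$. Since $\alpha_l\leq\alpha_0$, we also have
\[
|g_l\zeta|\leq\sqrt2Ae^{-\alpha_l}\leq\sqrt2\max\{l,L\}^2/K .
\]
Each operator in the sum \eqref{eq:tridiag} thus has norm at most
\[
2\sqrt2\,e^4\max\{l,L\}^2/K\leq\max\{l,L\}^2/20 .
\]
For $l\geq L/2$ we deduce
\[
\|U_l\|\leq4L^{-2}\|G_l\|+\tfrac15(\|U_{l-1}\|+\|U_{l+1}\|).
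\]
Let $n=\lfloor L\rfloor$, $\rho_l=\min\{1,2^{l-n}\}$ and $\Sigma^2=\sum_{l\geq L/2}\rho_l^2\|U_l\|^2$. Multiplying by $\rho_l$ and taking $\ell^2$ norms gives $\Sigma\leq4L^{-2}\|G\|+\frac45\Sigma+C2^{-L/2}\|U\|$. Hence
\begin{equation}\label{eq:tail}
L^2\Big(\sum_{l\geq n-1}\|U_l\|^2\Big)^{1/2}\lesssim\|G\|+\|U\| .
\end{equation}

Let $U^\flat=\sum_{l\leq n}U_l$. For $l\leq n$ we have $g_l=g_0$. By \eqref{eq:tridiag}, the components of $(t\lambda\,e\cdot v-\Delta_v)U^\flat$ of degree $l\leq n-1$ are therefore $G_l$. The only other components have degree $n$ or $n+1$, and they are bounded by $CL^2(\|U_{n-1}\|+\|U_n\|)$. By \eqref{eq:tail},
\[
\|(t\lambda\,e\cdot v-\Delta_v)U^\flat\|\lesssim\|G\|+\|U\| .
\]
Lemma \ref{lem:resolvent}, after a real rotation, gives the required bound for $U^\flat$. Since $|\lambda|^{1/2}\leq L^2$, inequality \eqref{eq:tail} gives it for $U-U^\flat$.
\end{proof}

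\subsection{The weight and the maximum principle}

Fix $p\in\R^d$ and write $\jap\xi=(T^2+|\xi|^2)^{1/2}$. For $\zeta=y+i\xi$ let $\Phi=\Phi_0+\Psi$, where
\[
\Phi_0(\zeta)=R\big(|y-p|^2+\jap\xi^{2\kappa}\big)^{1/2},\qquad\Psi(\zeta)=R'N^{-\kappa}(r^2-B^2)_+ .
\]
Here $R=2(2R_0+C_0+1)$, and the constant $R'$ is fixed in Lemma \ref{lem:max}. Direct differentiation bounds the real Hessian of $\Phi_0$:
\begin{equation}\label{eq:hessian}
|\nabla^2\Phi_0|\lesssim\jap\xi^{-\kappa}.
\end{equation}
By \eqref{eq:AB},
\begin{equation}\label{eq:xi}
\jap\xi\gtrsim N\qquad\text{whenever }A\leq T\text{ or }B\leq A/2 .
\end{equation}
For $w\in C_c^\infty(\Ball\times\Sd)$ define
\begin{equation}\label{eq:norm}
\No(w)=\sup_{\zeta\in\C^d}e^{-\Phi(\zeta)}\|W(\zeta)\hat w(\zeta)\| .
\end{equation}

\begin{lemma}[Maximum principle]\label{lem:max}
If $R'$ is a sufficiently large constant, the supremum in \eqref{eq:norm} may be restricted to good $\zeta$.
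\end{lemma}

\begin{proof}
Recall that $\log\|F\|$ is subharmonic when $F$ is a holomorphic $\Hi$-valued function. Let $\zeta=a\omega+b\bar\omega$ with $B<r$.

Suppose first that $A>r$. Keep $a$ and $\omega$ fixed, and let $b$ vary in the disc $|b|\leq r$. On this disc $N$, $r$ and $W$ are constant, and the boundary points are good. For large $T$, either $A\leq T$ or $r\leq A/2$. By \eqref{eq:hessian} and \eqref{eq:xi}, the Laplacian of $\Phi_0$ in $b$ is at most $CN^{-\kappa}$, whereas that of $\Psi$ is $-4R'N^{-\kappa}$. For large $R'$, the function $\log\|W\hat w\|-\Phi$ is therefore subharmonic, and it is largest on the boundary.

Suppose now that $A\leq r$, which forces $N=T$. Keep $\omega$ fixed, and let $(a,b)$ vary in the bidisc $|a|,|b|\leq T^\beta$. There $W=I$, $r=T^\beta$, and
\[
\Psi\geq\tilde\Psi\coloneqq\tfrac12R'T^{-\kappa}(2r^2-|a|^2-|b|^2).
\]
As before, $\log\|\hat w\|-\Phi_0-\tilde\Psi$ is subharmonic in each variable. It is therefore largest on the torus $|a|=|b|=r$. The points of this torus are good, and $\tilde\Psi=\Psi=0$ there.
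\end{proof}

\begin{lemma}\label{lem:norm}
For $\zeta\in\C^d$, $\eta\in\R^d$ and $w\in C_c^\infty(\Ball\times\Sd)$,
\begin{gather}
|\Phi(\zeta+i\eta)-\Phi(\zeta)|\lesssim|\eta|^\kappa,\label{eq:holder}\\
\No(w)\lesssim\|e^{-p\cdot x}w\|_{H^{-1}(\R^d;\Hi)},\qquad\No(Qw)\lesssim\No(w).\label{eq:normbounds}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:holder} is clear for $\Phi_0$. Let $r,r'$ be the values of $r$ at the two points. By \eqref{eq:exponents}, $0\leq\Psi\leq R'r^\kappa$, which suffices if $|\eta|\geq\max\{r,r'\}/4$. Otherwise $r$ and $r'$ are comparable. As a function of $(N,B)$, $\Psi$ then has Lipschitz constant $O(N^{-\kappa}r)=O(r^{\kappa-1})$ on the relevant range, and $r^{\kappa-1}|\eta|\lesssim|\eta|^\kappa$.

To bound $\No(w)$, pair $e^{-p\cdot x}w$ with the product of $e^{-(\zeta-p)\cdot x}$ and a cutoff that equals $1$ on $\Ball$ and is supported in $2\Ball$. This gives
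\[
\|\hat w(\zeta)\|\lesssim(1+|\zeta-p|)e^{2R_0|y-p|}\|e^{-p\cdot x}w\|_{H^{-1}(\R^d;\Hi)} .
\]
Lemma \ref{lem:temperate} and $W(y)=I$ give $\|W(\zeta)\|\lesssim e^{C_0|\xi|^\kappa}$. The first bound in \eqref{eq:normbounds} follows, because $\Phi\geq\frac R2(|y-p|+|\xi|^\kappa)$.

For the second bound, write
\[
\widehat{Qw}(\zeta)=(2\pi)^{-d}\int\hat Q(i\eta)\hat w(\zeta-i\eta)\,d\eta .
\]
The operator $\hat Q(i\eta)$ is scalar on each $\Hi_l$, so it commutes with $W(\zeta)$. By Lemma \ref{lem:temperate} and \eqref{eq:holder},
\[
\No(Qw)\lesssim\No(w)\int\|\hat Q(i\eta)\|e^{C|\eta|^\kappa}d\eta .
\]
The integral is finite by \eqref{eq:gevrey}, since $\kappa<1/s$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Theorem \ref{th:carleman}]
The map $v\mapsto-v$ exchanges $\Lo^+$ and $\Lo^-$, so we consider $\Lo^+$ only. Fix a good $\zeta$, and consider the points $t\zeta$ with $|t-1|\leq M/|\lambda|$. We take $T$ so large that $|\lambda|\geq M^2$, with $M\geq2$.

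\emph{Step 1: the weights on this disc.}
Multiplication by $t$ preserves $J$ and changes each $\alpha_l$ by at most $|\log|t||\lesssim M/|\lambda|$. Only degrees $l\lesssim\sqrt A$ are affected. Hence, for $T$ large,
\begin{equation}\label{eq:Wdisc}
\log\|W(\zeta)W(t\zeta)^{-1}\|\lesssim M\sqrt A/|\lambda|\leq M/\sqrt r\leq1 .
\end{equation}
Next, $r(t\zeta)\leq\max\{1,|t|\}\,r$ and $B(t\zeta)\geq|t|r$. For $T$ large this gives
\[
\Psi(t\zeta)\lesssim r^\kappa|t-1|\leq Mr^{\kappa-1}\leq1 .
\]
Finally, $|t\zeta-\zeta|^2\leq M^2A/B$. We estimate the remainder in the first-order Taylor expansion of $\Phi_0$ at $\zeta$ by \eqref{eq:hessian}. If $B\geq A/2$, it is $O(M^2T^{-\kappa})$. If $B<A/2$, then \eqref{eq:xi} applies on the whole disc and $A/B\leq N^{1-\beta}$, so it is $O(M^2N^{1-\beta-\kappa})$. Since $\beta+\kappa>1$, both are bounded for $T$ large. The linear terms have mean zero on circles. Writing $t_\theta=1+Me^{i\theta}/\lambda$, we conclude that
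\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}\Phi(t_\theta\zeta)\,d\theta\leq\Phi(\zeta)+C .
\end{equation}

\emph{Step 2: division by $P$.}
The function $F(t)=W(\zeta)\hat w(t\zeta)$ is holomorphic, and $\im(t_\theta\lambda)=M(q+\sin\theta)$ with $q=\im\lambda/M$. Lemma \ref{lem:conjugated} and \eqref{eq:Wdisc} give
\[
M\min\{1,|q+\sin\theta|\}\,\|F(t_\theta)\|\lesssim e^{\Phi(t_\theta\zeta)}\big(\No(\Lo_0w)+\No(w)\big).
\]
Take logarithms and average in $\theta$. The mean of $\log\min\{1,|q+\sin\theta|\}$ is bounded uniformly in $q\in\R$. The subharmonicity of $\log\|F\|$ and \eqref{eq:mean} therefore yield
\[
Me^{-\Phi(\zeta)}\|W(\zeta)\hat w(\zeta)\|\lesssim\No(\Lo_0w)+\No(w).
\]

\emph{Step 3: conclusion.}
The last inequality holds for every good $\zeta$. By Lemmas \ref{lem:max} and \ref{lem:norm},
\[
M\No(w)\leq C\big(\No(\Lo^+w)+\No(w)\big),
\]
where $\No(w)<\infty$ and $C$ is independent of $M$, $T$ and $p$. Fix $M\geq2C$ and then $T$. We obtain
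\[
\No(w)\leq\No(\Lo^+w)\lesssim\|e^{-p\cdot x}\Lo^+w\|_{H^{-1}(\R^d;\Hi)} .
\]
At the real point $p$ we have $A=B$, so $\Psi(p)$ vanishes unless $N=T$. Thus $\Phi(p)\leq(R+R')T^\kappa$. By \eqref{eq:holder} and Lemma \ref{lem:temperate},
\[
e^{\Phi(p+i\xi)}\|W(p+i\xi)^{-1}\|\leq e^{C(T^\kappa+|\xi|^\kappa)}
\]
uniformly in $p$. This proves \eqref{eq:carleman}.
\end{proof}

\section{Growing solutions and uniqueness}\label{sec:unique}

Using a cutoff, we extend admissible coefficients to $G^s_c$ functions on $\R^d$, and we fix $\kappa\in(1/\sqrt2,1/s)$. Constants in this section are independent of $\tau$.

Since $k(x,\cdot)\in C^2[-1,1]$, the operator $(1-\Delta_v)\Ko(x)$ has a bounded kernel. As $\Ko(x)$ commutes with $\Delta_v$, it follows that
\begin{equation}\label{eq:K}
\|\Ko(x)\|_{H^{-1}(\Sd)\to H^1(\Sd)}\lesssim\|k(x,\cdot)\|_{C^2},
\end{equation}
and likewise for all derivatives in $x$.

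\subsection{Exponentially growing solutions}

Let $\tau$, $\varphi_\tau$, $\nu_\tau$, $\varepsilon_\tau$ and $\chi_\tau$ be as in Proposition \ref{prop:modes}.

\begin{proposition}\label{prop:cgo}
Let $(c,k)$ be admissible and fix a sign. Let $h=h_\tau$ be real functions that satisfy uniform $G^s$ bounds in a fixed neighbourhood of $\overline\Omega$, and suppose that
\begin{equation}\label{eq:transport}
\pm\nu_\tau\partial_{x_1}h=ch\qquad\text{in }\Omega .
\end{equation}
Then $\Lo^\pm f=0$ has real solutions
\[
f=e^{\pm\tau x_1}(h\varphi_\tau+\rho_\tau)\in H^1(\D)
\]
with $\|\rho_\tau\|_{H^1(\Omega;\Hi)}\lesssim\varepsilon_\tau$ and $\rho_\tau/\varepsilon_\tau\to0$ in $L^2(\Omega;H^{-1}(\Sd))$.
\end{proposition}

\begin{proof}
The conjugated operators
\[
\Lo_\tau^\pm=e^{\mp\tau x_1}\Lo^\pm e^{\pm\tau x_1}=P_\tau\pm v\cdot\nabla_x+Q
\]
are transposes of each other. After multiplication by a fixed cutoff, $h\in G^s_c$. By Proposition \ref{prop:modes}(ii),
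\[
\Lo_\tau^\pm(h\varphi_\tau\mp\nabla h\cdot\chi_\tau)=(ch\mp\nu_\tau\partial_{x_1}h)\varphi_\tau-F,
\]
where
\[
F=h\Ko\varphi_\tau+(v\cdot\nabla_x\pm Q)(\nabla h\cdot\chi_\tau).
\]
By \eqref{eq:gevrey}, \eqref{eq:K} and Proposition \ref{prop:modes},
\[
\int e^{C_*|\xi|^\kappa}\|\hat F(i\xi)\|\,d\xi\lesssim\|\varphi_\tau\|_{H^{-1}(\Sd)}+\|\chi_\tau\|\lesssim\varepsilon_\tau .
\]
For $w\in C_c^\infty(\Ball\times\Sd)$, apply Theorem \ref{th:carleman} to $e^{\mp\tau x_1}w$ with $p=\mp\tau e_1$. With Parseval's formula it gives
\[
\Big|\int Fw\,dx\,dv\Big|\lesssim\varepsilon_\tau\|\Lo_\tau^\mp w\|_{H^{-1}(\R^d;\Hi)} .
\]
By the Hahn-Banach theorem, there is $\tilde\rho\in H^1(\R^d;\Hi)$ of norm $O(\varepsilon_\tau)$ with $\Lo_\tau^\pm\tilde\rho=F$ in $\Ball\times\Sd$. We may take it real. Put $\rho_\tau=\tilde\rho\mp\nabla h\cdot\chi_\tau$. It satisfies the stated bound, and \eqref{eq:transport} gives $\Lo_\tau^\pm(h\varphi_\tau+\rho_\tau)=0$ in $\D$. Equivalently,
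\[
\tau v_1\rho_\tau=\Delta_v\rho_\tau-(\pm v\cdot\nabla_x+Q)(h\varphi_\tau+\rho_\tau)\qquad\text{in }\D .
\]
In particular $\Delta_v\rho_\tau\in L^2(\D)$, so $f\in H^1(\D)$.

Divide the last equation by $\tau\varepsilon_\tau$, which tends to infinity. We see that $v_1\rho_\tau/\varepsilon_\tau\to0$ in distributions. Hence every weak limit of $\rho_\tau/\varepsilon_\tau$ in $H^1(\Omega;\Hi)$ vanishes. This space embeds compactly in $L^2(\Omega;H^{-1}(\Sd))$, by Rellich's theorem in each degree $l$, and the proof is complete.
\end{proof}

\subsection{Recovery of the coefficients}

\begin{proof}[Proof of Theorem \ref{th:main}]
We mark the operators of the two media by the indices $1$ and $2$.

\emph{Step 1: an integral identity.}
Let $f_1,f_2\in H^1(\D)$ solve $\Lo_1^+f_1=0$ and $\Lo_2^-f_2=0$. Integration by parts shows that $f_1$, with its Sobolev trace, is a weak solution for $(c_1,k_1)$. By assumption there is a weak solution $\tilde f$ for $(c_2,k_2)$ with the same trace. Put $w=f_1-\tilde f$, and subtract the two identities \eqref{eq:weak} with $\phi=f_2$:
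\[
\int_\D\big[\nabla_vw\cdot\nabla_vf_2-w\,v\cdot\nabla_xf_2+wQ_2f_2\big]+\int_\D f_2\,(Q_1-Q_2)f_1=0 .
\]
The first integral vanishes by the equation for $f_2$, since $C_c^\infty(\D)$ is dense in $L^2(\Omega;H^1(\Sd))$. We take $f_1=e^{\tau x_1}u_1$ and $f_2=e^{-\tau x_1}u_2$ from Proposition \ref{prop:cgo}, with the same mode $\varphi_\tau$ and with amplitudes $h_1$ and $h_2$. The exponentials cancel, and
\begin{equation}\label{eq:identity}
\int_\Omega(c_1-c_2)\,(u_1,u_2)\,dx=\int_\Omega\big((\Ko_1-\Ko_2)u_1,u_2\big)\,dx .
\end{equation}

\emph{Step 2: the attenuation.}
Take $Y=1$, and let $I_j(x)=\int_0^{x_1}c_j(t,x')\,dt$. For rational $t_0<t_1$, let $U\subseteq\R^{d-1}$ be the open set of $x'$ for which neither $(t_0,x')$ nor $(t_1,x')$ lies in $\overline\Omega$. For real $b\in G^s_c(U)$ put
\[
h_1=\mathbf 1_{[t_0,t_1]}(x_1)\,b(x')\,e^{I_1/\nu_\tau},\qquad h_2=e^{-I_2/\nu_\tau}.
\]
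The jumps of $h_1$ lie in a compact set disjoint from $\overline\Omega$, so Proposition \ref{prop:cgo} applies to both amplitudes. The right-hand side of \eqref{eq:identity} is $O(\varepsilon_\tau^2)$ by \eqref{eq:K}, and $(u_1,u_2)-h_1h_2\to0$ in $L^1(\Omega)$. We let $\tau\to\infty$ and use that $b$ is arbitrary. This gives
\[
\int_{t_0}^{t_1}\mathbf 1_\Omega\,\partial_{x_1}e^{(I_1-I_2)/\nu}\,dx_1=0\qquad\text{for a.e. }x'\in U .
\]

Since $\partial\Omega$ has finite $(d-1)$-dimensional measure, almost every line parallel to $e_1$ meets it in a finite set. Such a line meets $\overline\Omega$ in finitely many disjoint compact intervals, each of which is isolated by some rational pair $t_0,t_1$. Hence, on almost every line, $I_1-I_2$ takes the same value at the two ends of each interval. Therefore
\[
\int_\R\mathbf 1_\Omega(c_1-c_2)\,dx_1=0\qquad\text{for a.e. }x' .
\]
The Fourier transform of $\mathbf 1_\Omega(c_1-c_2)$ thus vanishes on $e_1^\perp$. The form of \eqref{eq:main} is the same in all orthonormal coordinates, so $e_1$ may be any unit vector. This proves (i).

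\emph{Step 3: the scattering kernel.}
We may now use the same extension for $c_1$ and $c_2$, so that $I_1=I_2$. Take any $Y$ and any real $b\in G^s_c(\R^{d-1})$, and put
\[
h_1=b(x')e^{I_1/\nu_\tau},\qquad h_2=e^{-I_1/\nu_\tau}.
\]
The left-hand side of \eqref{eq:identity} is zero. By Propositions \ref{prop:modes}(iii) and \ref{prop:cgo}, $u_j/\varepsilon_\tau$ converges in $L^2(\Omega;H^{-1}(\Sd))$ to a non-zero multiple of $(\lim h_j)\delta_Y$. Divide \eqref{eq:identity} by $\varepsilon_\tau^2$ and use \eqref{eq:K} to pass to the limit. We get $\int_\Omega b(x')k_Y(x)\,dx=0$, where
\[
k_Y(x)=\int_{\mathbb S^{d-2}}\int_{\mathbb S^{d-2}}(k_1-k_2)(x,v'\cdot\tilde v')\,Y(v')Y(\tilde v')\,dv'd\tilde v' .
\]
The function $k_Y$ does not depend on the direction chosen as $e_1$. As in Step 2, it vanishes in $\Omega$.

If $d\geq3$, the polynomial $Y$ can have any degree $m$. By the Funk-Hecke formula on $\mathbb S^{d-2}$, the function $(k_1-k_2)(x,\cdot)$ is then orthogonal to all orthogonal polynomials for the weight $(1-t^2)^{(d-4)/2}$ on $[-1,1]$. So it is zero, which is (ii). If $d=2$, the choices $Y=1$ and $Y=v_2$ give
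\[
(k_1-k_2)(x,1)\pm(k_1-k_2)(x,-1)=0,
\]
which is (iii).
\end{proof}

\appendix

\section{Failure of the classical Carleman estimate}\label{app:failure}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Let $Z_l(\zeta)=\Pi_l(\zeta\cdot v)^l$, and let $\gamma_l$ be the coefficients in \eqref{eq:jacobi} for $Y=1$. The functions $Z_l(e_1)$ are the monic Gegenbauer polynomials in $v_1$. By rotation, homogeneity and analyticity,
\[
(\zeta\cdot v)Z_l=Z_{l+1}+\gamma_{l-1}^2(\zeta\cdot\zeta)Z_{l-1},\qquad\zeta\in\C^d .
\]
Solve by iteration the triangular system
\[
a_l=1-(\zeta\cdot\zeta)\sum_{j>l}\frac{\gamma_j^2\,a_{j+1}}{\mu_j\mu_{j+1}},\qquad l\geq0 .
\]
Its solution is entire in $\zeta$, and
\[
|a_l|\leq\prod_{j\geq1}\big(1+|\zeta\cdot\zeta|j^{-4}\big)\leq e^{C|\zeta\cdot\zeta|^{1/4}} .
\]
The series
\[
u(\zeta)=\sum_{l\geq0}\frac{(-1)^la_l}{\mu_1\cdots\mu_l}Z_l(\zeta)
\]
defines an entire function that is $O(e^{C|\zeta|^{1/2}})$ in every Sobolev norm on $\Sd$. The recurrences show that all components of $P(\zeta)u(\zeta)$ of positive degree cancel. Thus
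\[
P(\zeta)u(\zeta)=-\gamma_0^2(\zeta\cdot\zeta)\,a_1/\mu_1 .
\]
At $\zeta_0=\tau(e_1+ie_2)$ we have $a_l=1$ and $Z_l=\tau^l(v_1+iv_2)^l$. Since $\|Z_l\|\gtrsim(\tau/2)^l$ and $\mu_l\leq dl^2$, there is $c_0>0$ such that, for large $\tau$,
\[
\|u(\zeta_0)\|\gtrsim\max_l\frac{(\tau/2d)^l}{l!^2}\geq e^{2c_0\sqrt\tau}.
\]

Choose $\theta\in G_c^{9/8}(\Ball)$ with $\int\theta=1$. Integration by parts gives $|\hat\theta(\zeta)|\lesssim e^{R_1|\re\zeta|-|\zeta|^{7/8}}$ for some $R_1<R_0$. By the Paley-Wiener theorem,
\[
\hat w_\tau(\zeta)=\hat\theta(\zeta-\zeta_0)u(\zeta)
\]
defines $w_\tau\in C_c^\infty(\Ball\times\Sd)$, and $\hat w_\tau(\zeta_0)=u(\zeta_0)$. For $\zeta=\zeta_0+i\eta$ we have $|\zeta\cdot\zeta|\lesssim\tau|\eta|+|\eta|^2$. By Young's inequality,
\[
\|P(\zeta)\hat w_\tau(\zeta)\|\lesssim e^{C(\tau|\eta|+|\eta|^2)^{1/4}-|\eta|^{7/8}}\lesssim e^{C\tau^{7/20}-\frac12|\eta|^{7/8}} .
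\]
Plancherel's theorem gives $\|e^{-\tau x_1}\Lo_0w_\tau\|_{L^2}\lesssim e^{C\tau^{7/20}}$, which proves the stated inequality. It contradicts \eqref{eq:carleman} for $\kappa<1/2$. The last assertion follows from $\|\hat w_\tau(\zeta_0)\|\lesssim\|e^{-\tau x_1}w_\tau\|_{L^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, and M. Novack. Variational methods for the kinetic Fokker-Planck equation. \emph{Anal. PDE}, 17:1953--2010, 2024.

\bibitem{AL} S. R. Arridge and W. R. B. Lionheart. Nonuniqueness in diffusion-based optical tomography. \emph{Opt. Lett.}, 23:882--884, 1998.

\bibitem{Bal} G. Bal. Inverse transport theory and applications. \emph{Inverse Problems}, 25:053001, 2009.

\bibitem{BJ} G. Bal and A. Jollivet. Stability estimates in stationary inverse transport. arXiv:0804.1320.

\bibitem{BP} G. Bal and B. Palacios. Pencil-beam approximation of stationary Fokker-Planck. arXiv:1910.12150.

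\bibitem{CLW} K. Chen, Q. Li, and L. Wang. Stability of inverse transport equation in diffusion scaling and Fokker-Planck limit. arXiv:1708.03063.

\bibitem{CS} M. Choulli and P. Stefanov. An inverse boundary value problem for the stationary transport equation. \emph{Osaka J. Math.}, 36:87--104, 1999.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand, and G. Uhlmann. The Calder\'on problem with partial data. \emph{Ann. of Math.}, 165:567--591, 2007.

\bibitem{KK} A. D. Kim and J. B. Keller. Light propagation in biological tissue. \emph{J. Opt. Soc. Amer. A}, 20:92--98, 2003.

\bibitem{Mal} B. Malgrange. Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. \emph{Ann. Inst. Fourier}, 6:271--355, 1956.

\bibitem{Mar} V. A. Markel. Modified spherical harmonics method for solving the radiative transport equation. \emph{Waves Random Media}, 14:L13--L19, 2004.

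\bibitem{NV} L. Niebel and L. Valentini. Sharp kinetic trace theory. arXiv:2607.24708.

\bibitem{Pom} G. C. Pomraning. The Fokker-Planck operator as an asymptotic limit. \emph{Math. Models Methods Appl. Sci.}, 2:21--36, 1992.

\bibitem{Rod} L. Rodino. \emph{Linear Partial Differential Operators in Gevrey Spaces}. World Scientific, 1993.

\bibitem{SU} J. Sylvester and G. Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125:153--169, 1987.

\bibitem{Val} L. Valentini. Well-posedness of the Kolmogorov-Fokker-Planck equation on bounded domains. arXiv:2606.19198.

\end{thebibliography}

\end{document}
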